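# Monotonicity of first passage statistics of active random walks on lattices of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the active continuous time random walk on the $d$-dimensional hypercubic lattice. In one and two dimensions, activity is known to enhance the late time tail of the first return distribution. We prove a statement valid at all times and in all dimensions: the probability of not having returned to the origin by time $t$ is a strictly increasing function of the bias. For the standard one and two dimensional models it is also strictly decreasing in the flipping rate. We then derive the exact late time amplitude of the first passage density to an arbitrary site for every $d\ge2$. This amplitude increases with the bias at every site when $d=2$, and decreases at every site, including the origin, when $d\ge3$. The known crossover from enhancement at nearby sites to suppression at distant sites therefore occurs only in one dimension.

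## 1. Introduction

A run and tumble particle moves with a drift whose direction changes at random times. Its position alone is not a Markov process, which makes first passage problems difficult. Exact results exist on the line [1], for planar boundaries in higher dimensions [2], and for discrete time persistent lattice walks [3, 4].

We consider the lattice model of Jose, Mandal, Barma and Ramola [5], with hopping rate $D$, bias $\epsilon$ and flipping rate $\gamma$. Let $F(x,t)$ be the density of the first passage time to $x$, or of the first return time if $x=0$. With $\mathrm{Pe}=\epsilon/\sqrt{D\gamma}$, Jose [6] found that as $t\to\infty$

$$
F(0,t)\sim\frac{\sqrt{1+2\mathrm{Pe}^2}}{\sqrt{4\pi D}\;t^{3/2}}\quad(d=1),\qquad 
F(0,t)\sim\frac{\pi(1+2\mathrm{Pe}^2)}{t\log^2t}\quad(d=2).\tag{1}
$$

Activity thus enhances late returns. In one dimension, the same work showed that late arrivals are enhanced near the origin and suppressed far from it. In two dimensions, sites other than the origin were treated only numerically, and higher dimensions were left open.

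Let $P(t)$ be the occupation probability of the origin, and $S(t)$ the probability that no return has occurred by time $t$. Our results are the following.

**(a) Ordering at all times.** For every $d\ge1$, every $t>0$ and $0\le\epsilon<\epsilon'\le D$, with the other rates fixed,

$$
S_{\epsilon'}(t)-S_\epsilon(t)\;\ge\;P_\epsilon(t)-P_{\epsilon'}(t)\;>\;0 .\tag{2}
$$

The first return time is therefore stochastically increasing in the bias. The closest earlier result we know is due to Hsiau, Tsai and Yao [7], who ordered the return times of symmetric walks with independent steps by their anisotropy. We use the same factorization of the differentiated renewal equation as they do. Their proof of the required positivity uses identities for independent steps. Ours uses a closed form in $d=1$ and a bound on the rate of arrivals at the origin in $d\ge2$.

**(b) Flipping rate and range.** For the two models of [6] with $\epsilon>0$, $S(t)$ is strictly decreasing in $\gamma$ at every $t>0$. In every dimension, the mean number of distinct sites visited by time $t$ is strictly increasing in $\epsilon$. The latter statement resembles the Pascal principle [8, 9], which concerns displacements added to a walk. Here the total hopping rate is held fixed.

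**(c) Late times at arbitrary sites.** For $d\ge2$ and every fixed $x$,

$$
F(x,t)\sim\frac{A(x)}{t\log^2t}\quad(d=2),\qquad F(x,t)\sim\frac{A(x)}{t^{d/2}}\quad(d\ge3),\tag{3}
$$

with $A(x)$ given explicitly in equation (20). These decay laws are classical for independent steps [10, 11]. Related results are known for renewal sequences [12] and for hitting probabilities of walks with internal dynamics [13].

**(d) Sign of the late time effect.** At every site, $A(x)$ is strictly increasing in $\epsilon$ if $d=2$ and strictly decreasing in $\epsilon$ if $d\ge3$. There is no crossover distance in either case.

Section 2 defines the model and reduces (a) to a positivity property. Sections 3 and 4 treat one dimension, and sections 5 and 6 treat $d\ge2$. Section 7 concludes. The appendices contain the supporting estimates.

## 2. Model and evolution equations

### 2.1 Model

The walker has a position in $\mathbb Z^d$ and an orientation $\sigma(t)\in\{\pm e_1,\dots,\pm e_d\}$. It hops by a unit vector $e$ at rate $D+\epsilon\,e\cdot\sigma(t)$, where $0\le\epsilon\le D$. The total hopping rate is $W=2dD$.

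The orientation reverses at rate $\gamma_1$. At total rate $\gamma_2$ it turns to a uniformly chosen perpendicular direction. We take $\gamma_1>0=\gamma_2$ if $d=1$, and $\gamma_1\ge0$, $\gamma_2>0$ if $d\ge2$. The walk starts at the origin with a uniformly distributed orientation. Put

$$
\kappa=2\gamma_1+\gamma_2,\qquad \delta=\frac{4\epsilon^2}{d\kappa D},\qquad \mathcal D=D(1+\delta).
$$

The two models of [6], which we call the *standard models*, are $d=1$ with $\gamma_1=\gamma$, and $d=2$ with $\gamma_1=0$, $\gamma_2=\gamma$. In both, $\delta=2\mathrm{Pe}^2$.

A tilde denotes the Laplace transform in time, $*$ is convolution on $[0,\infty)$, and $\int_k=(2\pi)^{-d}\int_{[-\pi,\pi]^d}d^dk$.

### 2.2 Evolution equations

The probability $P_m(x,t)$ of position $x$ and orientation $m$ obeys

$$
\partial_tP_m(x)=\sum_e(D+\epsilon\,e\cdot m)P_m(x-e)-(W+\gamma_1+\gamma_2)P_m(x)+\gamma_1P_{-m}(x)+\frac{\gamma_2}{2d-2}\sum_{m'\perp m}P_{m'}(x),
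$$

where the last term is absent for $d=1$. Let $\hat P(k,s)$ be the Fourier–Laplace transform of $P(x,t)=\sum_mP_m(x,t)$. Set

$$
\lambda=2\sum_j(1-\cos k_j),\qquad z=s+D\lambda,\qquad \nu=\frac{d\gamma_2}{d-1}\quad(\nu=0\text{ if }d=1).
$$

Let $\rho_j$ and $J_j$ be the transforms of $P_{e_j}+P_{-e_j}$ and $P_{e_j}-P_{-e_j}$. They satisfy

$$
(z+\kappa)J_j=2i\epsilon\sin k_j\;\rho_j,\qquad (z+\nu)\rho_j-2i\epsilon\sin k_j\;J_j=\frac{1+\nu\hat P}{d}.
$$

Eliminating $J_j$ and using $\hat P=\sum_j\rho_j$ gives

$$
\frac1{\hat P(k,s)}=\left[\frac1d\sum_{j=1}^d\left(z+\nu+\frac{4\epsilon^2\sin^2k_j}{z+\kappa}\right)^{-1}\right]^{-1}-\nu .\tag{4}
$$

A second representation follows by conditioning on the orientation path. Let $L(t)=\int_0^t\sigma(\tau)d\tau$. Given this path, the numbers of hops along $\pm e_j$ are independent Poisson variables with means $Dt\pm\epsilon L_j(t)$. Hence

$$
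P(t)=e^{-Wt}\Big\langle\prod_{j=1}^d\psi\big(D^2t^2-\epsilon^2L_j(t)^2\big)\Big\rangle,\qquad \psi(y)=\sum_{n\ge0}\frac{y^n}{(n!)^2},\tag{5}
$$

where the brackets average over orientation paths. The arguments of $\psi$ are nonnegative, and $L(t)\ne0$ with positive probability. Therefore

$$
\partial_\epsilon P(t)<0\qquad(t>0,\ \epsilon>0).\tag{6}
$$

By lattice symmetry, the set of times spent at the starting site has the same law for every initial orientation. The strong Markov property then shows that successive return intervals are independent and identically distributed. It also justifies the scalar renewal relations used in [6]. With $F(t)=F(0,t)$, these are

$$
\tilde F(x,s)=\frac{\tilde P(x,s)}{\tilde P(s)}\quad(x\ne0),\qquad 1-\tilde F(s)=s\tilde S(s)=\frac1{U(s)},\qquad U=(s+W)\tilde P .\tag{7}
$$

We have $U=1+\tilde u$, where

$$
u=P'+WP=\sum_{n\ge1}F^{*n}\tag{8}
$$

is the rate of arrivals at the origin.

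### 2.3 A comparison identity

Let $\theta$ be the bias or a flipping rate. The transition rates are bounded and affine in $\theta$. By Duhamel's formula, $\partial_\theta P(t)$ and $\partial_\theta S(t)$ exist, are continuous, and are $O(t)$. Since $W$ does not depend on $\theta$, differentiating (7) gives

$$
\partial_\theta\tilde S=-K\,\partial_\theta\tilde P,\qquad K(s)=\frac{s+W}{s\,U(s)^2}.\tag{9}
$$

This is a continuous time form of the factorization in [7].

By Bernstein's theorem, a function of $s>0$ is completely monotone (CM) exactly when it is the Laplace transform of a positive measure. Sums and products of CM functions are CM. So is $f\circ g$, if $f$ is CM and $g$ is positive with CM derivative [14, XIII.4].

We shall prove in every dimension that

$$
K-1\ \text{is completely monotone.}\tag{10}
$$

If $\mu$ is the corresponding positive measure, (9) becomes

$$
\partial_\theta S(t)=-\partial_\theta P(t)-\int_{[0,t]}\partial_\theta P(t-\tau)\,\mu(d\tau).\tag{11}
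$$

Thus, if $\partial_\theta P$ has one sign at all times, then $\partial_\theta S$ has the opposite sign and at least the same magnitude. In particular, (6) and (10) imply (2) on integrating over $\epsilon$.

## 3. Occupation probabilities of active random walks in one dimension

We need a factorized form of the transform $\tilde P(s)$ computed in [6]. Put

$$
a_0=s,\quad a_1=s+4D,\quad b_0=s+2\gamma,\quad b_1=s+2\gamma+4D.
$$

The substitution $y=\tan(k/2)$ in (4) gives

$$
\tilde P(s)=\frac1\pi\int_{-\infty}^\infty\frac{(b_0+b_1y^2)\,dy}{(a_0+a_1y^2)(b_0+b_1y^2)+16\epsilon^2y^2}.
$$

For positive $c_0,c_1,c_2$ we have the elementary integral

$$
\frac1\pi\int_{-\infty}^\infty\frac{(b_0+b_1y^2)\,dy}{c_0+c_1y^2+c_2y^4}=\frac{b_0/\sqrt{c_0}+b_1/\sqrt{c_2}}{\sqrt{c_1+2\sqrt{c_0c_2}}}.
$$

It follows that

$$
\frac1{\tilde P(s)^2}=s(s+4D)\left(1+\frac{16\epsilon^2}{M(s)^2}\right),\qquad M=\sqrt{a_0b_1}+\sqrt{a_1b_0}.\tag{12}
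$$

The dependence on $\gamma$ is read from (5). For $\epsilon>0$, the quantity averaged there is a strictly decreasing function of $|L(t)|$. By appendix A, $P(t)$ is therefore strictly increasing in $\gamma$ for every $t>0$.

## 4. First passage statistics of active random walks in one dimension

Inserting (12) in (9) yields

$$
K(s)=\left(1+\frac{2D}{s+2D}\right)\left(1+\frac{16\epsilon^2}{M(s)^2}\right).\tag{13}
$$

Each term of $M$ has the form $\sqrt{(s+b)^2-c^2}$ with $0\le c\le b$. Its derivative is $[1-c^2/(s+b)^2]^{-1/2}$. This is a convergent power series in $(s+b)^{-2}$ with nonnegative coefficients, so it is CM.

Hence $M'$ is CM, and the composition rule shows that $M^{-2}$ is CM. This proves (10), and so (2), for $d=1$. Taking $\theta=\gamma$ in (11) and using section 3, we also find that $S(t)$ is strictly decreasing in $\gamma$.

### 4.1 Limiting cases

The symmetric random walk ($srw$) is the case $\epsilon=0$, and the biased random walk ($brw$) is the limit $\gamma\to0$. For all $t,\epsilon,\gamma>0$ we obtain

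$$
S_{srw}(t)<S(t)<S_{brw}(t).\tag{14}
$$

As $s\to0$ we have $M^2\to8D\gamma$. Equations (7) and (12) then give $S(t)\sim\sqrt{(1+\delta)/(\pi Dt)}$, in agreement with (1).

## 5. Occupation probabilities of active random walks in two and higher dimensions

### 5.1 A bound on the arrival rate

For $d\ge2$ we have no closed form for $\tilde P(s)$. It is replaced by the bound

$$
2t\,u(t)\le\frac3\pi\left(1-e^{-Wt}\right)^2\le1-e^{-Wt},\tag{15}
$$

which holds for all parameter values.

To prove it, write $y_j=D^2t^2-\epsilon^2L_j^2$. From (5) and (8),

$$
u(t)=e^{-Wt}\Big\langle\sum_j\big(2D^2t-2\epsilon^2L_j\sigma_j\big)\,\psi'(y_j)\prod_{i\ne j}\psi(y_i)\Big\rangle .
$$

Each factor $2D^2t-2\epsilon^2L_j\sigma_j$ is nonnegative. Only one component of $\sigma$ is nonzero, so these factors sum to at most $2(d+1)D^2t$. Also, $\psi$ and $\psi'$ are increasing and $0\le y_j\le D^2t^2$. Therefore

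$$
u(t)\le\Big(1+\frac1d\Big)u_{srw}(t)\le\frac32\,u_{srw}(t).
$$

Let $r_n=\int_k(d^{-1}\sum_j\cos k_j)^{2n}$ be the probability that the discrete simple walk is at the origin after $2n$ steps. The mean of $d$ numbers is the average of their pairwise means. By Jensen's inequality, $r_n$ is thus at most its two dimensional value:

$$
r_n\le\left[4^{-n}\binom{2n}{n}\right]^2\le\frac1{\pi n}.
$$

Since $e^{Wt}P_{srw}(t)=\sum_nr_n(Wt)^{2n}/(2n)!$, we get

$$
t\,u_{srw}(t)=e^{-Wt}\sum_{n\ge1}2n\,r_n\frac{(Wt)^{2n}}{(2n)!}\le\frac2\pi e^{-Wt}(\cosh Wt-1)=\frac{(1-e^{-Wt})^2}{\pi}.
$$

This proves (15).

### 5.2 Dependence on the flipping rate

Consider the standard two dimensional model with $\epsilon>0$. A right angle turn reverses exactly one of $\sigma_1+\sigma_2$ and $\sigma_1-\sigma_2$. These are therefore independent telegraph signals with flipping rate $\gamma/2$, a decoupling also used in [15]. If $\ell_\pm$ are their averages over $[0,t]$, then $L_{1,2}=t(\ell_+\pm\ell_-)/2$.

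We have $\psi(y)=I_0(2\sqrt y)=\prod_n(1+4y/j_{0,n}^2)$, where $j_{0,n}$ are the positive zeros of the Bessel function of order zero. Thus $\log\psi$ is increasing and concave on $y\ge0$. It follows that $g(w)=\log\psi(D^2t^2-\epsilon^2w^2)$ is even and strictly concave on $[-t,t]$.

The sum $g(L_1)+g(L_2)$ is then even and strictly concave in each of $\ell_+$ and $\ell_-$ separately. It is therefore strictly decreasing in $|\ell_+|$ and in $|\ell_-|$. Applying appendix A to one signal at a time in (5) shows that $P(t)$ is strictly increasing in $\gamma$.

### 5.3 The limit $s\to0$

For $k\ne0$, let $\Omega(k,\delta)=1/\hat P(k,0)$, with $D,\gamma_1,\gamma_2$ fixed. By (4), $\Omega+\nu$ is a harmonic mean of positive, nondecreasing, affine functions of $\delta$. Hence $\Omega$ is nondecreasing and concave in $\delta$. Moreover,

$$
\Omega(k,0)=D\lambda,\qquad \partial_\delta\Omega(k,0)=\frac{D\kappa}{D\lambda+\kappa}\sum_j\sin^2k_j\le D\sum_j\sin^2k_j<D\lambda .\tag{16}
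$$

A differentiable concave function $f$ satisfies $\delta f'(\delta)\le f(\delta)-f(0)$ and $f'(\delta)\le f'(0)$. Adding these gives

$$
(1+\delta)f'(\delta)\le f(\delta)-\big[f(0)-f'(0)\big].\tag{17}
$$

For $f=\Omega$, equations (16) and (17) give $(1+\delta)\partial_\delta\Omega<\Omega$. We conclude that

$$
1/\Omega\ \text{ is nonincreasing in }\delta,\qquad \mathcal D/\Omega\ \text{ is strictly increasing in }\delta .\tag{18}
$$

## 6. First passage statistics of active random walks in two and higher dimensions

### 6.1 For $x=0$: all times

Define $v=\sum_{n\ge1}F^{*n}/n$. Then $\log U=-\log(1-\tilde F)=\tilde v$, and (8) gives $0\le v\le u$. Since $\log(1+W/s)$ is the Laplace transform of $(1-e^{-Wt})/t$, we have

$$
K(s)=\exp\int_0^\infty e^{-st}\left[\frac{1-e^{-Wt}}{t}-2v(t)\right]dt .\tag{19}
$$

Exponential representations of this kind are standard for infinitely divisible laws [14, XIII.7]. The bracket is nonnegative by (15). Expanding the exponential therefore shows that $K-1$ is CM.

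This proves (10) and completes the proof of (2) in all dimensions. With section 5.2, it also proves that $S(t)$ is strictly decreasing in $\gamma$ for the standard two dimensional model. Thus (14) holds there too.

Two consequences hold for every $d\ge1$. First, the return intervals are independent, so the number of returns up to time $t$ is stochastically decreasing in $\epsilon$. Second, summing (7) over sites shows that the mean number $N(t)$ of distinct sites visited has transform $1/(s^2\tilde P)=(1+W/s)\tilde S$. Hence

$$
N(t)=S(t)+W\int_0^tS(\tau)\,d\tau
$$

is strictly increasing in $\epsilon$. This completes (b).

### 6.2 For arbitrary $x$: late times

Define

$$
a(x)=\int_k\frac{1-\cos k\cdot x}{\Omega(k,\delta)}\quad(x\ne0),\qquad a(0)=\frac1W,\qquad G=\int_k\frac1{\Omega(k,\delta)}\quad(d\ge3).
$$

Equation (4) gives $0<\hat P(k,s)\le1/(D\lambda)$. By dominated convergence, $\tilde P(s)-\tilde P(x,s)\to a(x)$ for $x\ne0$ as $s\to0$. Likewise $\tilde P(s)\to G$ for $d\ge3$.

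Appendices B and C prove (3) with

$$
A(x)=4\pi\mathcal D\,a(x)\quad(d=2),\qquad A(x)=\frac{a(x)}{(4\pi\mathcal D)^{d/2}\,G^2}\quad(d\ge3).\tag{20}
$$

We now determine how these amplitudes depend on the bias.

**Two dimensions.** At the origin, $A(0)=\pi(1+\delta)$, as in (1). For $x\ne0$,

$$
A(x)=4\pi\int_k(1-\cos k\cdot x)\,\frac{\mathcal D}{\Omega}.
$$

By (18), this is strictly increasing in $\delta$, and so in $\epsilon$.

**Three or more dimensions.** Let $q(\delta)=1/(WG)=S(\infty)\le1$ be the escape probability. By (18), $a(x)$ is nonincreasing in $\delta$. It therefore suffices to show that $(1+\delta)^{-d/2}q^2$ is strictly decreasing, which follows from

$$
\frac{(1+\delta)\,q'(\delta)}{q(\delta)}<\frac d4 .\tag{21}
$$

By the Cauchy–Schwarz inequality, $1/G$ is the minimum of $\int_kf^2\Omega$ over functions $f$ with $\int_kf=1$. Thus $q$ is an infimum of concave functions of $\delta$, and is concave. It is differentiable because $|\partial_\delta\Omega^{-1}|\le1/(D\lambda)$ is integrable. From (16),

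$$
\frac{q'(0)}{q(0)}\le\vartheta_d:=\frac{\int_k\lambda^{-2}\sum_j\sin^2k_j}{\int_k\lambda^{-1}}<1 .
$$

To evaluate $\vartheta_d$, note that $|\nabla\lambda|^2=4\sum_j\sin^2k_j$ and $\nabla^2\lambda=2d-\lambda$. Integration by parts gives

$$
4\int_k\lambda^{-2}\sum_j\sin^2k_j=2d\int_k\lambda^{-1}-1 .
$$

The boundary term on a small sphere of radius $r$ around $k=0$ is $O(r^{d-2})$ and vanishes in the limit. Let $p_d=1-q(0)=1-(2d\int_k\lambda^{-1})^{-1}$ be Pólya's return probability. Then $\vartheta_d=d\,p_d/2$.

Applying (17) to $q$ and using $q\le1$, we obtain

$$
\frac{(1+\delta)q'}{q}\le1-(1-\vartheta_d)\frac{q(0)}{q}\le1-(1-\vartheta_d)(1-p_d).\tag{22}
$$

The right side is less than $1$, which proves (21) for $d\ge4$. For $d=3$, Watson's value is $p_3=0.3405\ldots<0.35$ [16], so $\vartheta_3<0.525$. The right side of (22) is then less than $1-0.475\times0.65<0.7<3/4$. This completes the proof of (d).

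The suppression in $d\ge3$ is consistent with (2), because $S(t)$ includes the probability $q$ of never returning, and $q$ grows with the bias.

### 6.3 Limiting cases

In two dimensions, the passive amplitude is

$$
A_{srw}(x)=4\pi\int_k\frac{1-\cos k\cdot x}{\lambda}\qquad(x\ne0).
$$

It does not depend on the diffusion constant. Since $A(x)>A_{srw}(x)$ for $\epsilon>0$, no effective diffusion constant reproduces the active amplitude. This establishes, for all sites and parameters, the departure seen numerically in [6] at $x=(1,0)$.

The difference persists at large distances. Since $\Omega=\mathcal D\lambda+O(|k|^4)$, the function $\mathcal D/\Omega-1/\lambda$ is bounded. The Riemann–Lebesgue lemma and (18) give, for $\epsilon>0$,

$$
\lim_{|x|\to\infty}\big[A(x)-A_{srw}(x)\big]=4\pi\int_k\left(\frac{\mathcal D}{\Omega}-\frac1\lambda\right)>0 .
$$

Finally, the ordering at all times does not extend to arbitrary targets. Take $d=2$ and $x=(2,0)$. At short times, the probability of not having reached $x$ is $1-\frac12(D^2+\epsilon^2/2)t^2+O(t^3)$, which decreases with $\epsilon$. At late times it is asymptotic to $A(x)/\log t$, which increases with $\epsilon$. The survival curves for any two biases must therefore cross.

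## 7. Conclusions

We have shown that the enhancement of late returns found in [6] is the tail of an ordering that holds at every time and in every dimension. The late time first passage density behaves differently in three cases:

| Dimension | Decay of $F(x,t)$ | Effect of the bias on the amplitude |
|---|---|---|
| $d=1$ (from [6]) | $t^{-3/2}$ | raised near the origin, lowered far away |
| $d=2$ | $1/(t\log^2t)$ | raised at every site |
| $d\ge3$ | $t^{-d/2}$ | lowered at every site |

For $d\ge2$, the proof of (2) uses the flipping rule only through the renewal relations. It therefore applies to any flipping chain invariant under a group of lattice symmetries that acts transitively on the orientations. This includes chiral turning on the square lattice.

Two questions remain open. Monotonicity in the flipping rate has been proved only for the standard models. The asymptotic laws (3) hold for fixed $x$ and fixed rates, and we have not obtained estimates uniform in the distance or the Péclet number.

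## Appendix A. The time average of a telegraph signal

Let $\ell$ be the average over $[0,t]$ of a signal that starts from a uniform sign and flips at rate $r$. We show that $\langle f(|\ell|)\rangle$ is strictly increasing in $r$ whenever $f$ is strictly decreasing on $[0,1]$.

Condition on the number $n$ of flips. If $n=0$, then $|\ell|=1$. Otherwise the flip times are independent and uniform. The fraction of time spent in the initial state has law $\mathrm{Beta}(j,j)$ if $n=2j-1$, and $\mathrm{Beta}(j+1,j)$ if $n=2j$. After averaging over the initial sign, $\ell$ has density proportional to $(1-\ell^2)^{j-1}$ in both cases.

The ratio of the densities for $j+1$ and $j$ is strictly decreasing in $|\ell|$. Hence the conditional mean of $f(|\ell|)$ is strictly increasing in $j=\lceil n/2\rceil$, including the step from $j=0$. Since $n$ is Poisson with mean $rt$, the claim follows.

## Appendix B. Occupation probabilities at late times

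Let $d\ge2$ and $\Delta_x(t)=P(t)-P(x,t)$. For $n=0,1,2$ and fixed $x$, we claim that

$$
P^{(n)}(t)=\big[1+O(t^{-1})\big]\frac{d^n}{dt^n}(4\pi\mathcal Dt)^{-d/2},\qquad \Delta_x^{(n)}(t)=O(t^{-d/2-1-n}).\tag{B1}
$$

We use the usual spectral argument for walks with internal states [17]. Let $\Gamma$ be the generator of the orientation chain, and set

$$
\mathcal L(k)=\Gamma-D\lambda+2i\epsilon\,\mathrm{diag}\Big(\sum_jm_j\sin k_j\Big).
$$

The characteristic function of the position is $\phi(k,t)=(2d)^{-1}\mathbf 1^{T}e^{t\mathcal L(k)}\mathbf 1$. The matrix $\Gamma$ is symmetric and nonpositive, and the last term of $\mathcal L$ is anti-Hermitian. Hence $\|e^{t\mathcal L}\|\le e^{-D\lambda t}$. Outside any neighbourhood of $k=0$, the function $\phi$ and its time derivatives are exponentially small.

The eigenvalue $0$ of $\Gamma$ is simple, and the others are negative. For small $k$, analytic perturbation theory gives $\phi=c(k)e^{-t\omega(k)}$ up to a remainder that is uniformly exponentially small, together with its time derivatives. The functions $c$ and $\omega$ are analytic, they are even by inversion symmetry, and $c(0)=1$. The point $s=-\omega(k)$ is the pole of $\hat P$ near $s=0$, so (4) gives $\omega=\mathcal D|k|^2+O(|k|^4)$.

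Now $P=\int_k\phi$ and $\Delta_x=\int_k(1-\cos k\cdot x)\phi$. Each time derivative contributes a factor $-\omega(k)$, and $1-\cos k\cdot x=O(|k|^2)$. Rescaling $k$ by $t^{-1/2}$ proves (B1).

## Appendix C. Inversion of the renewal relations

We write $tf$ for the function $t\mapsto tf(t)$. Differentiating $\tilde F=1-1/U$ with respect to $s$ gives

$$
\widetilde{tF}=\widetilde{tu}\,/\,U^2=\widetilde{tu}\,(1-\tilde F)^2 .\tag{C1}
$$

**The origin, $d\ge3$.** By (B1), $u\sim W(4\pi\mathcal Dt)^{-d/2}$. Equation (C1) reads

$$
tF=tu-2F*(tu)+F*F*(tu).
$$

Let $g$ be $F$ or $F*F$, so that $0\le g\le u$. Split $\int_0^tg(\tau)(t-\tau)u(t-\tau)d\tau$ at $\tau=t/2$. The first part is asymptotic to $tu(t)\int_0^\infty g$ by dominated convergence. The second is $O\big(t^{-d/2}\int_0^t\tau u(\tau)d\tau\big)=o(tu(t))$.

Since $\int_0^\infty F=1-q$, we obtain $F\sim q^2u$. This gives (20) at $x=0$.

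**The origin, $d=2$.** Put $\beta=W/(4\pi\mathcal D)$ and $h=(tu)'$. By (B1), $tu\to\beta$ and $h=O(t^{-2})$, so $\int_0^\infty h=\beta$. Also $U(s)\sim\beta\log(1/s)$ as $s\to0$, and therefore $S(t)\to0$.

Let $H=S-F*S$. Its transform is $1/(sU^2)=K/(s+W)$, so (10) gives $0\le H\le1$. Karamata's Tauberian theorem [14, XIII.5] yields

$$
I(t):=\int_0^tH(\tau)\,d\tau\sim\frac{t}{\beta^2\log^2t}.
$$

Differentiating $\log\tilde H=-\log s-2\tilde v$ gives

$$
tH=I-2(tv)*H .\tag{C2}
$$

In particular, $H(t)\le I(t)/t$. Differentiating $\tilde v=\log U$ gives $tv=h*S$, which tends to $0$. We also have $tv\le1/2$ by (15).

Given $\eta>0$, choose $T$ such that $tv\le\eta$ for $t>T$. Then

$$
0\le\big((tv)*H\big)(t)\le\eta I(t)+T/2 .
$$

Since $I(t)\to\infty$, the last term of (C2) is $o(I)$. Hence $H(t)\sim(\beta\log t)^{-2}$.

Equation (C1) says that $tF=h*H$. The range $\tau\le t/2$ of $\int_0^t h(\tau)H(t-\tau)d\tau$ contributes $(\beta+o(1))H(t)$, and the rest is $O(1/t)$. Thus $F\sim1/(\beta t\log^2t)$, which gives (20) at $x=0$.

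**Other sites.** For $x\ne0$, let $b_x=\Delta_x'+W\Delta_x$. By (B1), $b_x=O(t^{-d/2-1})=o(F)$. Since $\Delta_x(0)=1$, we have $(s+W)\tilde\Delta_x=1+\tilde b_x$. Letting $s\to0$ gives $1+\int_0^\infty b_x=Wa(x)$.

From (7), $1-\tilde F(x,s)=(1+\tilde b_x)(1-\tilde F)$, that is,

$$
F(x,t)=F(t)+(b_x*F)(t)-b_x(t).
$$

Split $\int_0^tb_x(\tau)F(t-\tau)d\tau$ at $\tau=t/2$. Dominated convergence shows that the first part is $F(t)\big[\int_0^\infty b_x+o(1)\big]$. The second is at most $\sup_{\tau\ge t/2}|b_x(\tau)|=o(F)$ in absolute value. Therefore $F(x,t)\sim Wa(x)F(t)$, which completes the proof of (3) and (20).
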